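\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A direct construction of non-HK* oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fukuda, Moriyama and Okamoto proved that for all $r\ge 4$ and $n\ge 2r$, some
oriented matroid of rank $r$ on $n$ elements has a coline shelling that violates
the Holt-Klee condition. We give a short proof of this theorem. For each $r$ and
$n$ we write down an integer matrix and reverse the sign of one of its maximal
minors. The resulting oriented matroid has a shelling digraph in which $r-2$
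explicit vertices meet every directed path from the source to the sink. The proof
needs no enumeration, no induction and no case analysis of orientations.
\end{abstract}

\section{Introduction}

A linear function taking distinct values on the vertices of a $d$-polytope directs
each edge toward its higher end. Holt and Klee~\cite{HK} showed that the lowest
vertex is then joined to the highest by $d$ internally disjoint directed paths.
This conclusion is called the \emph{Holt-Klee condition}. By polarity, it also
holds for the facet graph of a polytope when the edges are directed by a line
shelling~\cite{BM}. Fukuda, Moriyama and Okamoto~\cite{FMO} carried this dual form
over to oriented matroids, where a coline takes the place of the line, and they
discovered that it can fail. Our purpose is to give a simpler proof of their
theorem on this failure.

We first recall their definitions. For general background we refer to~\cite{om}.
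Let $M=(E,\LL)$ be an oriented matroid of rank $r$ with set of covectors $\LL$.
A \emph{coline fixation} $\omega=(M,T)$ consists of $M$ and a coline $T$, that is,
a flat of rank $r-2$. Put $V=E\setminus T$. The \emph{supercell} of $\omega$ and
its (closed) \emph{faces} induced by the elements $v\in V$ are
\[
P_\omega=\{X\in\LL : X_e\ge 0\text{ for all }e\in V\},\qquad
P_\omega(v)=\{X\in P_\omega : X_v=0\}.
\]
The inclusion-maximal sets among the $P_\omega(v)$ are the \emph{facets}. Two
facets are \emph{adjacent} if their intersection is maximal among the
intersections of two distinct facets. The fixation is \emph{proper} if
\begin{itemize}
\item[(P1)] for each $v\in V$, some covector has zero set $T\cup\{v\}$;
\item[(P2)] some covector is zero on $T$ and positive on $V$;
\item[(P3)] each $P_\omega(v)$, $v\in V$, is a facet.
\end{itemize}
A proper fixation determines, up to reversal, an ordering $e_1,\dots,e_s$ of $V$
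such that for each $i$ some cocircuit is zero on $T\cup\{e_i\}$, negative on
$e_1,\dots,e_{i-1}$ and positive on $e_{i+1},\dots,e_s$. This is the \emph{coline
shelling}. The \emph{shelling digraph} $SG_\omega$ has vertex set $V$, with an arc
$e_i\to e_j$ whenever $i<j$ and the corresponding facets are adjacent. Its source
is $e_1$ and its sink is $e_s$.

\begin{df}[\cite{FMO}]\label{df:hk}
A proper coline fixation $\omega$ in rank $r$ is \emph{HK*} if $SG_\omega$ has
$r-1$ internally disjoint directed paths from the source to the sink. An oriented
matroid is \emph{HK*} if all proper coline fixations of all its reorientations and
minors are HK*. Otherwise it is \emph{non-HK*}.
\end{df}

The main theorem of~\cite{FMO} says that non-HK* oriented matroids of rank $r$ on
$n$ elements exist whenever $r\ge4$ and $n\ge2r$. The proof there rests on
\emph{sensitive LP digraphs}. These are linearly induced orientations that lose
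the Holt-Klee condition when the edge between the two lowest vertices is reversed.
Examples with six vertices are found by going through the small $3$-polytopes.
The number of vertices is then raised by truncations, which are analyzed in six
cases, and the dimension is raised by pyramids. Finally, a flipping~\cite{FT} in
an arrangement built on the polar polytope reverses the edge. Truncations and
pyramids were later used for a related problem by Avis, Miyata and
Moriyama~\cite{AMM}. We are not aware of another proof of the theorem.

We keep one idea from~\cite{FMO}, which is to exchange two consecutive elements of
a shelling by flipping the basis that they form with the coline. The difference is
that we exchange two elements in the \emph{middle} of the shelling. This lets us
start from an ordinary triangular prism with parallel edges $aa'$, $bb'$, $cc'$
and vertices in the order $a,a',b,b',c,c'$. Once $b$ and $b'$ are exchanged, every
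directed path from $a$ to $c'$ meets $a'$ or $c$. This orientation of the prism is
well known: it is the \emph{double twist}, which Felsner, G\"artner and
Tschirschnitz~\cite{FGT} identified as the obstruction to the Holt-Klee condition
on products of two simplices. Because the three edges are parallel, a single
midpoint argument finds the corresponding cut for all $r$ and $n$.

\section{Construction of non-HK* oriented matroids}

We prove the theorem in the stronger form given by the construction
in~\cite{FMO}, where the violation occurs in the oriented matroid itself and not
only in a minor.

\begin{thm}\label{thm:main}
Let $r\ge4$ and $n\ge2r$. Then some oriented matroid $M$ of rank $r$ on $n$
elements has a proper coline fixation $\omega=(M,T)$ such that $SG_\omega$ has at
most $r-2$ internally disjoint directed paths from the source to the sink. In
particular, $M$ is non-HK*.
\end{thm}

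There are three steps. Lemma~\ref{lem:flip} gives a condition under which the sign
of one basis can be reversed. Lemma~\ref{lem:polytope} provides a polytope whose
coordinates fit this condition. We then read off the facet graph from
$M\setminus T$ and the shelling from $M/T$.

\subsection{Flipping the sign of a basis}

We use the three-term axiomatization of chirotopes~\cite[Theorem~3.6.2]{om}. Let
$\chi:E^r\to\{-1,0,1\}$ be an alternating map whose support is the set of ordered
bases of a matroid of rank $r$. Then $\chi$ is the chirotope of an oriented
matroid if and only if, for every tuple $(Y,e,f,v,w)$ of $r+2$ distinct elements,
the three numbers
\begin{equation}\label{eq:gp}
\chi(Y,e,f)\chi(Y,v,w),\quad -\chi(Y,e,v)\chi(Y,f,w),\quad \chi(Y,e,w)\chi(Y,f,v)
\end{equation}
are all zero or include both $1$ and $-1$. This condition is invariant under
permutations of $e,f,v,w$.

The following lemma is a coordinate form of the known flipping, or mutation, at a
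simplicial cell~\cite{FT,RS}. We include its proof.

\begin{lem}\label{lem:flip}
Let $E\subset\R^r$ be a finite set containing the set $B$ of standard unit
vectors. Suppose that there is $\sigma\in\{-1,1\}^r$ such that every vector of
$E\setminus B$ has sign pattern $\sigma$ or $-\sigma$. Define $\chi$ to be
$-\sign\det$ on the orderings of $B$, and $\sign\det$ on all other $r$-tuples
from $E$. Then $\chi$ is a chirotope.
\end{lem}

\begin{proof}
The map $\chi$ is alternating and has the same support as the chirotope
$\sign\det$. So we need only check the triples~\eqref{eq:gp} in which $B$ occurs,
and by symmetry we may assume $B=Y\cup\{e,f\}$. Let $e$ and $f$ be the $i$-th and
$j$-th unit vectors. Then $\det(Y,y,z)=\varepsilon(y_iz_j-y_jz_i)$ for a fixed
$\varepsilon=\pm1$. Since $v,w\notin B$, the last two numbers in~\eqref{eq:gp}
are $\sign(v_jw_i)$ and $-\sign(v_iw_j)$. Their product is $-1$, because $v_iv_j$
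and $w_iw_j$ both have sign $\sigma_i\sigma_j$. Hence both $1$ and $-1$ occur.
\end{proof}

\subsection{Construction of the polytope}

Put $d=r-1\ge3$ and $k=n-2r+1\ge1$. Let $u_1,\dots,u_d$ be the unit vectors of
$\R^d$ and let $\one$ be their sum. Define
\[
p_i=(i,\dots,i,2i^2)\quad(0\le i\le k),\qquad
q_j=u_j-2j\one\quad(1\le j\le d-2),
\]
\[
a=q_{d-2},\quad b=p_0=0,\quad c=p_k,\qquad
a'=a+u_d,\quad b'=b+u_d,\quad c'=c+u_d.
\]
Let $V$ consist of the $p_i$, the $q_j$ and $a',b',c'$, and let $Q=\conv V$. Thus
$|V|=k+d+2=n-r+2$. We partition $V$ into
\[
L=\{a,p_0,\dots,p_{k-1}\},\qquad
C=\{a',c\}\cup\{q_j:1\le j\le d-3\},\qquad
U=\{b',c'\}.
\]
Note that $|C|=r-2$.

We call the last coordinate of a point its \emph{height}. Two facts are immediate
from the formulas.
\begin{itemize}
\item[(A)] The points of $V$ have distinct heights. The lowest is $a$, the highest
is $c'$, and $b,b'$ have heights $0,1$.
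\item[(B)] A point of $V\setminus\{b,b'\}$ either has only negative coordinates,
or has only positive coordinates and height at least $2$.
\end{itemize}

\begin{lem}\label{lem:polytope}
$Q$ is a $d$-polytope with vertex set $V$. No edge of $Q$ other than $bb'$ joins
$L$ to $U$.
\end{lem}

\begin{proof}
The linear map $x\mapsto(x_1-x_{d-1},\dots,x_{d-2}-x_{d-1})$ sends $V$ onto the
vertex set of a $(d-2)$-simplex. Hence each of its fibers in $V$ spans a face of
$Q$. The fibers are the singletons $\{q_j\}$ with $j\le d-3$, the pair $\{a,a'\}$,
and $\{p_0,\dots,p_k,b',c'\}$. The last one is the vertex set of a convex polygon,
since the $p_i$ lie on a convex parabola and $b',c'$ lie directly above the two
ends $p_0,p_k$. So every point of $V$ is a vertex, and $\dim Q=(d-2)+2=d$.

Let $v\in L$ and $w\in U$. Then $w-u_d\in\{b,c\}$ lies in $Q$. So does $v+u_d$.
This is clear for $v=a$, and $p_i+u_d$ lies between $p_i$ and the point
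$(i,\dots,i,2ki+1)$ of the segment $b'c'$. Now
\[
\tfrac12(v+w)=\tfrac12\bigl((v+u_d)+(w-u_d)\bigr).
\]
If $vw$ is an edge, it must therefore contain $v+u_d$, so it is parallel to $u_d$.
Thus $v$ and $w$ have the same first coordinate, which forces $v=b$ and $w=b'$.
\end{proof}

\subsection{Construction of the oriented matroid}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify each $v\in V$ with the vector
\[
\hat v=(v_1,\dots,v_d,\,1-v_d)\in\R^r .
\]
These are homogeneous coordinates: the linear functions of $\hat v$ are exactly
the affine functions of $v$. Let $T=\{t_1,\dots,t_{r-2}\}$ consist of the first
$r-2$ unit vectors of $\R^r$, and put $E=T\cup V$, so that $|E|=n$. The remaining
two unit vectors are $\hat b'$ and $\hat b$. By (B), every other vector of $E$ has
sign pattern $\pm(1,\dots,1,-1)$. So Lemma~\ref{lem:flip} applies with
$B=T\cup\{b',b\}$ and gives a chirotope $\chi$. Let $M$ be its oriented matroid,
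which has rank $r$, and let $\omega=(M,T)$.

\medskip\noindent\emph{The shelling.}
We have $\det(t_1,\dots,t_{r-2},\hat v,\hat w)=v_d-w_d$. Let $h:V\to\R$ be the
height function with its values at $b$ and $b'$ exchanged, so that $h(b')=0$ and
$h(b)=1$. By (B), no other height lies in $[0,1]$, so the exchange affects only
the comparison of $b$ with $b'$. Hence
\[
\chi(t_1,\dots,t_{r-2},v,w)=\sign\bigl(h(v)-h(w)\bigr)\qquad(v,w\in V).
\]
This says that $M/T$ is the oriented matroid of the distinct points $h(v)$ on a
line. It has rank $2$ and no loops, so $T$ is a coline. The covectors of $M$
vanishing on $T$ are given on $V$ by the signs of the functions $\alpha h+\beta$
with $\alpha,\beta\in\R$. The functions $h-h(v)$ give (P1), and the constant $1$
gives (P2). The functions $h-h(v)$ also show that, once (P3) is verified, the
coline shelling lists $V$ by increasing $h$. By (A), this ordering begins with $a$
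and ends with $c'$.

\medskip\noindent\emph{The facet graph.}
The set $V$ spans $\R^r$ and does not contain $B$. So $M\setminus T$ is unaffected
by the flip, and it is the oriented matroid of the vertices of $Q$. Its covectors
are the restrictions to $V$ of those of $M$. Therefore, for each $X\in P_\omega$,
the zeros of $X$ in $V$ are the vertices of a face $F(X)$ of $Q$, and every face
of $Q$ arises in this way. Writing $F_{vw}$ for the smallest face containing $v$
and $w$, we obtain
\[
P_\omega(v)=\{X\in P_\omega: v\in F(X)\},\qquad
P_\omega(v)\cap P_\omega(w)=\{X\in P_\omega: F_{vw}\subseteq F(X)\}.
\]
Each $v\in V$ is a vertex of $Q$, so no $P_\omega(v)$ is contained in another.
This gives (P3), and $\omega$ is proper. For $v\ne w$, the intersection above is
maximal exactly when $F_{vw}$ is minimal among the faces with at least two
vertices, that is, when $vw$ is an edge. Thus $SG_\omega$ is the graph of $Q$,
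directed by increasing $h$.

\medskip\noindent\emph{The cut.}
A directed path from $a\in L$ to $c'\in U$ that avoids $C$ must use an arc from
$L$ to $U$. By Lemma~\ref{lem:polytope}, this arc can only be $b\to b'$, which is
impossible because $h(b')<h(b)$. So every directed path from the source to the
sink has an internal vertex in $C$, and at most $|C|=r-2$ such paths are
internally disjoint.
\end{proof}

\section{Concluding remarks}

For $r=4$ and $n=8$, the polytope $Q$ is the prism of the introduction, and $M$ is
obtained from the matrix
\[
\begin{array}{rrrrrrrr}
t_1&t_2&b'&b&a&a'&c&c'\\ \hline
1&0&0&0&-1&-1&1&1\\
0&1&0&0&-2&-2&1&1\\
0&0&1&0&-2&-1&2&3\\
0&0&0&1&3&2&-1&-2
\end{array}
\]
by declaring the determinant of the first four columns to be negative. The coline
shelling is $a,a',b',b,c,c'$, and the cut is $\{a',c\}$.

If one asks only that the oriented matroid be non-HK*, this example already
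suffices, since Definition~\ref{df:hk} allows the violation to occur in a minor.
Adding $r-4$ coloops and $n-r-4$ elements parallel to $a$ gives a non-HK* oriented
matroid of rank $r$ on $n$ elements for all $r\ge4$ and $n\ge r+4$. The further
vertices $p_i$ and $q_j$ serve to place the violation in full rank and on the
whole ground set, as in Theorem~\ref{thm:main}.

Our argument concerns shellings only. It does not address the question, raised
in~\cite{FMO}, of whether the digraph of every proper oriented matroid program
satisfies the Holt-Klee condition.

\end{document}
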